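\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sphere}{\mathbb{S}^{d-1}}
\newcommand{\Prob}[1]{\mathbf{P}\left\{#1\right\}}
\DeclareMathOperator{\E}{\mathbf{E}}
\newcommand{\sas}{S\alpha S}
\newcommand{\deq}{\overset{\scriptscriptstyle\mathcal{D}}{=}}

\begin{document}

\title{Moments of the norm of a symmetric stable vector from an
  identity in distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  A theorem of Molchanov expresses the moment of order
  $\lambda\in(-d,\alpha)$ of the Euclidean norm of a symmetric
  $\alpha$-stable vector in $\R^d$ by means of its associated star
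  body. This note derives the theorem from a one-line identity in
  distribution, which exchanges the stable vector with a Gaussian one.
  The proof treats all orders at once and applies to degenerate laws.
  It needs no generalised functions, no analytic continuation and no
  prior knowledge of stable densities or moments.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A symmetric $\alpha$-stable random vector $\xi$ in $\R^d$ has a
characteristic function of the form $e^{-\|u\|_F^\alpha}$, where
$\|\cdot\|_F$ is the gauge function of a star-shaped set $F$.
Molchanov \cite{mol} showed that many characteristics of $\xi$ can be
read off from the geometry of $F$. The principal formula of that work
\cite[Th.~6.1]{mol}, and the subject of this note, says that
$\E\|\xi\|^\lambda$ is an explicit multiple of the integral of
$\|u\|_F^\lambda$ over the unit sphere whenever $-d<\lambda<\alpha$.

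The proof in \cite{mol} starts from the Fourier transform of the
\emph{generalised function} $\|x\|^\lambda$. This transform is applied
to a function which in general is not smooth, and it has to be
regularised if $\lambda>0$, so that positive and negative orders are
treated separately. A shorter route, indicated in
\cite[Remark~6.2]{mol}, averages the moments of $\langle\xi,u\rangle$
over the directions $u$. It takes the univariate case of the theorem
as given and stops at $\lambda=-1$, where these moments become
infinite. Positive orders can also be reached from the singular
integral of the characteristic function given by Pinelis
\cite[Cor.~2.2]{pin}. For negative orders it is customary to write the
power as an integral of Gaussian kernels or to continue analytically
in $\lambda$; see Kalton and Zymonopoulou \cite[Sec.~2 and~3]{kal:zym}
for both techniques.

The argument below combines two known ideas. The first is
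\emph{Parseval's relation} \cite[Sec.~XV.3]{fel}, that is, the
evaluation of $\E e^{i\langle\xi,\eta\rangle}$ for independent $\xi$
and $\eta$ in the two possible orders. For stable vectors it underlies
the transposition identity of Donati-Martin, Song and Yor
\cite{don:son:yor}. The second is that a Laplace transform becomes a
distribution function once an independent exponential variable is
introduced. It is familiar from the identity of Shanbhag and Sreehari
\cite{sha:sre}, which yields the moments of positive stable laws. Both
ideas are present in \cite[Sec.~5.3]{mol}, where
$\E e^{-\|\xi\|^2/2}$ is identified in passing as the mean Gaussian
measure of a random dilate of $F$. The contribution of this note is
the observation that this relation, taken at all scales, is an
equality of two distributions, and that the theorem is the equality of
their moments.

Section~\ref{sec:star} fixes the notation. Section~\ref{sec:moments}
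contains the proof and then uses the same identity to describe the
moments at the ends of the range. Section~\ref{sec:other} explains how
the Euclidean norm can be replaced by the norm associated with any
other symmetric stable law. No result of \cite{mol} is used.

\section{Star bodies and $\sas$ laws}
\label{sec:star}

A random vector $\xi$ in $\R^d$ is \emph{symmetric $\alpha$-stable}
($\sas$) with $\alpha\in(0,2]$ if and only if
\begin{equation}
  \label{eq:chf}
  \E e^{i\langle\xi,u\rangle}=e^{-\|u\|_F^\alpha}\,,\qquad
  \|u\|_F^\alpha=\int_{\Sphere}|\langle u,z\rangle|^\alpha\sigma(dz)\,,
  \quad u\in\R^d\,,
\end{equation}
for a finite symmetric \emph{spectral measure} $\sigma$ on the
Euclidean unit sphere $\Sphere$, see \cite[Sec.~2.4]{sam:taq}.
Following \cite{mol}, we call $F=\{u:\;\|u\|_F\leq1\}$ the
\emph{associated star body} of $\xi$. The function $\|\cdot\|_F$ is
continuous and satisfies $\|tu\|_F=t\|u\|_F$ for $t>0$, but need not
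be convex. If it vanishes only at the origin, then $\xi$ is said to be
\emph{full-dimensional}. We do not assume this, and so let
expectations and integrals of non-negative functions take values in
$[0,\infty]$, with $0^0=1$ and $0^\lambda=\infty$ for $\lambda<0$.

The Euclidean norm is written without a subscript. Integration with
respect to $du$ on $\Sphere$ refers to the surface area measure, which
is the counting measure if $d=1$.

Let $\zeta_\alpha$ denote a positive random variable, independent of
all random vectors under consideration, such that
\begin{equation}
  \label{eq:zeta}
  \Prob{\zeta_\alpha\geq s}=e^{-s^\alpha}\,,\quad s\geq0\,.
\end{equation}
Since $\zeta_\alpha^\alpha$ has the standard exponential distribution,
\begin{equation}
  \label{eq:zeta-mom}
  \E\zeta_\alpha^{-\lambda}=\int_0^\infty s^{-\lambda/\alpha}e^{-s}ds
  =\Gamma\Big(1-\frac{\lambda}{\alpha}\Big)\,,\quad\lambda<\alpha\,.
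\end{equation}
Finally, $\gamma$ denotes a Gaussian vector in $\R^d$, independent of
$\xi$, with density $(4\pi)^{-d/2}e^{-\|x\|^2/4}$. Its characteristic
function is $e^{-\|u\|^2}$.

\section{Moments of the Euclidean norm}
\label{sec:moments}

\subsection{The moment formula}

\begin{theorem}[see Th.~6.1 in \cite{mol}]
  \label{thr:norm}
  Let $\xi$ be $\sas$ in $\R^d$ with $\alpha\in(0,2]$ and associated
  star body $F$. For each $\lambda\in(-d,\alpha)$,
  \begin{equation}
    \label{eq:main}
    \E\|\xi\|^\lambda=\frac{2^{\lambda-1}}{\pi^{d/2}}\,
    \Gamma\Big(\frac{d+\lambda}{2}\Big)
    \frac{\Gamma(1-\frac{\lambda}{\alpha})}{\Gamma(1-\frac{\lambda}{2})}
    \int_{\Sphere}\|u\|_F^\lambda\,du\,.
  \end{equation}
\end{theorem}
\begin{proof}
  Let $t>0$. By Fubini's theorem, the bounded random variable
  $e^{i\langle\xi,\gamma\rangle/t}$ can be averaged first over
  $\gamma$ or first over $\xi$. Together with (\ref{eq:zeta}), this
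  gives
  \begin{displaymath}
    \Prob{\frac{\|\xi\|}{\zeta_2}\leq t}
    =\E e^{-\|\xi/t\|^2}
    =\E e^{i\langle\xi,\gamma\rangle/t}
    =\E e^{-\|\gamma/t\|_F^\alpha}
    =\Prob{\frac{\|\gamma\|_F}{\zeta_\alpha}\leq t}.
  \end{displaymath}
  Thus the two non-negative ratios coincide in distribution,
  \begin{equation}
    \label{eq:law}
    \frac{\|\xi\|}{\zeta_2}\deq\frac{\|\gamma\|_F}{\zeta_\alpha}\,.
  \end{equation}
  Take their moments of order $\lambda<\alpha$. By independence and
  (\ref{eq:zeta-mom}),
  \begin{equation}
    \label{eq:gauss}
    \Gamma\Big(1-\frac{\lambda}{2}\Big)\E\|\xi\|^\lambda
    =\Gamma\Big(1-\frac{\lambda}{\alpha}\Big)\E\|\gamma\|_F^\lambda\,.
  \end{equation}
  For $\lambda>-d$ this is (\ref{eq:main}), since in polar coordinates
  \begin{align*}
    \E\|\gamma\|_F^\lambda
    &=\frac{1}{(4\pi)^{d/2}}\int_0^\infty r^{d+\lambda-1}e^{-r^2/4}dr
    \int_{\Sphere}\|u\|_F^\lambda\,du\\
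    &=\frac{2^{\lambda-1}}{\pi^{d/2}}\,
    \Gamma\Big(\frac{d+\lambda}{2}\Big)
    \int_{\Sphere}\|u\|_F^\lambda\,du\,. \qedhere
  \end{align*}
\end{proof}

\begin{remark}[Integrability]
  The existence of moments is not needed in advance. The expectation
  of a product of independent non-negative variables factorises in
  $[0,\infty]$ by Tonelli's theorem, and both Gamma factors in
  (\ref{eq:gauss}) are positive and finite because
  $\lambda<\alpha\leq2$. If $\xi$ is full-dimensional, then $\|u\|_F$
  is positive and continuous on $\Sphere$, so (\ref{eq:main}) shows
  that the moment is finite. Otherwise its two sides are finite or
  infinite together.
\end{remark}

\begin{example}[Isotropic and univariate laws]
  If $\|u\|_F=c\|u\|$ with $c>0$, then the integral in (\ref{eq:main})
  equals $2\pi^{d/2}c^\lambda/\Gamma(\frac d2)$, and we recover the
  classical expression
  \begin{displaymath}
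    \E\|\xi\|^\lambda=(2c)^\lambda\,
    \frac{\Gamma(\frac{d+\lambda}{2})}{\Gamma(\frac d2)}\;
    \frac{\Gamma(1-\frac{\lambda}{\alpha})}{\Gamma(1-\frac{\lambda}{2})}\,.
  \end{displaymath}
  For $d=1$ these are the absolute moments of an $\sas$ random
  variable. They are the starting point of the proof by averaging over
  directions, while here they appear as a special case.
\end{example}

\subsection{End-points of the range}

Identity (\ref{eq:law}) also explains the restrictions on the order.
The lower bound comes from $\|\gamma\|_F$ and the upper bound from
$\zeta_\alpha$.

\begin{cor}
  \label{cor:range}
  Let $\xi$ be $\sas$ with $\alpha\in(0,2)$, and let the support of
  its spectral measure $\sigma$ span a subspace $H$ of dimension
  $k\geq1$. Then $\E\|\xi\|^\lambda$ is finite if and only if
  $-k<\lambda<\alpha$. Furthermore,
  \begin{equation}
    \label{eq:limit}
    \lim_{\lambda\uparrow\alpha}
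    \frac{\E\|\xi\|^\lambda}{\Gamma(1-\frac{\lambda}{\alpha})}
    =\frac{2^\alpha\,\Gamma(\frac{\alpha+1}{2})}
    {\sqrt{\pi}\,\Gamma(1-\frac{\alpha}{2})}\;\sigma(\Sphere)\,.
  \end{equation}
\end{cor}
\begin{proof}
  Let $P$ be the orthogonal projection onto $H$. By (\ref{eq:chf}),
  $\|u\|_F=\|Pu\|_F$, and $\|\cdot\|_F$ is positive on the unit sphere
  of $H$. Hence $\|\gamma\|_F$ lies between two positive multiples of
  $\|P\gamma\|$, whose moment of order $\lambda$ is finite exactly for
  $\lambda>-k$. Since (\ref{eq:gauss}) holds for all $\lambda<\alpha$,
  this settles the orders below $\alpha$.

  The rotation invariance of $\gamma=(\gamma_1,\dots,\gamma_d)$ and
  (\ref{eq:chf}) yield
  \begin{displaymath}
    \E\|\gamma\|_F^\alpha=\sigma(\Sphere)\E|\gamma_1|^\alpha
    =\frac{2^\alpha}{\sqrt\pi}\,\Gamma\Big(\frac{\alpha+1}{2}\Big)
    \sigma(\Sphere)\in(0,\infty)\,.
  \end{displaymath}
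  As $\E\zeta_\alpha^{-\alpha}=\infty$ and
  $\E\zeta_2^{-\alpha}<\infty$, it follows from (\ref{eq:law}) that
  the moment of $\|\xi\|$ of order $\alpha$ is infinite, and so are
  all higher moments. Finally, (\ref{eq:limit}) follows from
  (\ref{eq:gauss}) by dominated convergence, since
  $\|\gamma\|_F^\lambda\leq1+\|\gamma\|_F^\alpha$ for
  $\lambda\in(0,\alpha)$.
\end{proof}

The limit (\ref{eq:limit}) is stated in Corollary~6.8 of the arXiv
version of \cite{mol} with an additional factor depending on $d$. That
factor should be omitted; indeed, appending a zero coordinate to $\xi$
changes neither $\|\xi\|$ nor the total mass of $\sigma$.

\section{Norms associated with other stable laws}
\label{sec:other}

Up to (\ref{eq:gauss}), the Gaussian vector enters only as a stable
vector whose associated star body is the Euclidean ball. The same
argument therefore applies to any pair of symmetric stable laws.

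\begin{theorem}
  \label{thr:pair}
  Let $\xi$ be $\sas$ and $\eta$ be $S\beta S$ in $\R^d$, with
  associated star bodies $F$ and $L$ respectively. Then
  $\|\xi\|_L/\zeta_\beta\deq\|\eta\|_F/\zeta_\alpha$ and, for all
  $\lambda<\min(\alpha,\beta)$,
  \begin{displaymath}
    \Gamma\Big(1-\frac{\lambda}{\beta}\Big)\E\|\xi\|_L^\lambda
    =\Gamma\Big(1-\frac{\lambda}{\alpha}\Big)\E\|\eta\|_F^\lambda\,.
  \end{displaymath}
\end{theorem}
\begin{proof}
  We may take $\xi$ and $\eta$ to be independent. For $t>0$,
  \begin{equation}
    \label{eq:pair}
    \E e^{-\|\xi/t\|_L^\beta}=\E e^{i\langle\xi,\eta\rangle/t}
    =\E e^{-\|\eta/t\|_F^\alpha}\,.
  \end{equation}
  By (\ref{eq:zeta}), the outer terms are the distribution functions
  of the two ratios at $t$. It remains to take moments using
  (\ref{eq:zeta-mom}).
\end{proof}

\begin{example}[$\ell_p$-norms]
  Let $p\in(0,2]$ and $\|x\|_p=(\sum|x_i|^p)^{1/p}$. If $\eta$ has
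  independent components with characteristic function $e^{-|s|^p}$,
  then $\|\cdot\|_L=\|\cdot\|_p$, so that
  \begin{displaymath}
    \E\|\xi\|_p^\lambda
    =\frac{\Gamma(1-\frac{\lambda}{\alpha})}{\Gamma(1-\frac{\lambda}{p})}
    \E\|\eta\|_F^\lambda\,,\quad\lambda<\min(\alpha,p)\,.
  \end{displaymath}
\end{example}

\begin{example}[Equal exponents]
  If $\alpha=\beta$, then (\ref{eq:pair}) says that
  $\|\xi\|_L^\alpha$ and $\|\eta\|_F^\alpha$ have the same Laplace
  transform, whence $\|\xi\|_L\deq\|\eta\|_F$. Take $\eta$ from the
  previous example with $p=\alpha$, and let $\xi\deq A\eta$ for a
  $d\times d$ matrix $A$. Then $\|u\|_F=\|A^\top u\|_\alpha$, and we
  arrive at the transposition identity
  $\|A\eta\|_\alpha\deq\|A^\top\eta\|_\alpha$ of \cite{don:son:yor}.
\end{example}

\end{document}
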